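\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\title[The range of the DN map]{Fractional conductivity operators and the range of the Dirichlet-to-Neumann map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Calder\'on problem, characterization problem, fractional conductivity, Caffarelli--Silvestre extension}
\subjclass[2020]{Primary 35R30; secondary 35R11, 35J70, 31C25}

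\begin{document}
\maketitle

\begin{abstract}
We prove that every anisotropic fractional conductivity operator on $\R^n$, $n\geq2$, with a bounded, continuous and uniformly positive coefficient is exactly the Dirichlet-to-Neumann map of a smooth scalar conductivity in the open half-space. The same construction solves the characterization problem for Calder\'on's inverse problem in a ball of dimension at least three, for conductivities which are integrable, bounded from below and equal to one near the boundary. An operator is such a Dirichlet-to-Neumann map if and only if it is symmetric, annihilates constants, has a negative kernel off the diagonal, and differs from the map of the homogeneous ball by an operator with real-analytic kernel. In dimension three, the integrability in our extension theorem for the ball is optimal.
\end{abstract}

\section{Introduction}

Fix $n\geq2$ and $s\in(0,1)$. To a bounded matrix function $A$ on $\R^{2n}$, Covi \cite{Co22} associated the anisotropic fractional conductivity operator $\mathbf C^s_A=(\nabla\cdot)^sA\nabla^s$, built from the nonlocal vector calculus of \cite{DGLZ12}. We only need to know its energy. For a symmetric kernel $K\geq0$ on $X=\R^n$ or $X=\Sn$, write
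$$\cE_K(f):=\frac12\iint_{X\times X}K(x,y)\,(f(x)-f(y))^2\,dx\,dy .$$
Then $\langle\mathbf C^s_Af,f\rangle=\cE_{K_A}(f)$, where
\begin{equation}\label{KA}
K_A(x,y):=C_{n,s}\frac{A_s(x,y)(x-y)\cdot(x-y)}{|x-y|^{n+2s+2}} .
\end{equation}
Here $C_{n,s}$ is the constant of the fractional Laplacian, and $A_s$ is the part of $A$ which is symmetric both as a matrix and in the variables $x,y$.

The motivation for this operator is the classical Calder\'on problem \cite{Ca80}, to which it is related in \cite{Co22} by the limit $s\to1$. We look for an exact relation at fixed $s$. Given a conductivity $\gamma$ in $\Omega\subset\R^{n+1}$, the Dirichlet-to-Neumann (DN) map $\Lambda_\gamma$ is the operator of the quadratic form
\begin{equation}\label{DN}
Q_\gamma(f):=\min\Big\{\int_\Omega\gamma\nabla u\cdot\nabla u\;:\;u|_{\partial\Omega}=f\Big\}.
\end{equation}
The Caffarelli--Silvestre extension \cite{CS07} says that for $A=Id$ the operator $\mathbf C^s_A=(-\Delta)^s$ is the DN map of a multiple of $t^{1-2s}$ in the half-space $\{(x,t):t>0\}$. This suggests our first question:
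\medskip

\textbf{Q1:} \emph{Is every $\mathbf C^s_A$ the DN map of a classical conductivity in one more dimension?}
\medskip

Conversely, DN maps of regular conductivities are known to be operators of the form $\cE_K$ (see e.g.\ \cite{GKS20}). Thus \textbf{Q1} is an instance of the characterization problem, which stands beside uniqueness, stability and reconstruction among the basic questions on Calder\'on's problem:
\medskip

\textbf{Q2:} \emph{Which operators on $\partial\Omega$ are DN maps?}
\medskip

Uniqueness is by now well studied on both sides. For the fractional problem we refer to \cite{GSU20,Co22,Li26,UZ26}, and to \cite{CGRU23} for a reduction to the local problem based on the extension. For the classical problem in dimension at least three, uniqueness for smooth scalar conductivities is due to Sylvester and Uhlmann \cite{SU87}. Two recent preprints establish uniqueness up to diffeomorphism for smooth anisotropic conductivities \cite{OA26a}, and its failure for bounded measurable scalar ones \cite{OA26b}.

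Much less is known about \textbf{Q1} and \textbf{Q2}. Extension theorems are available for functions of a local operator, such as fractional powers \cite{MO69,CS07,ST10} and complete Bernstein functions of the Laplacian \cite{KM18}. A general $\mathbf C^s_A$ does not come with such a structure. The characterization problem is solved for circular planar networks \cite{CdV94,CIM98}, and there are several results in two dimensions \cite{In00,HM07,Sh11}. In the plane the kernel of a DN map obeys infinitely many determinant inequalities \cite{IM98}. In higher dimensions, scattering data can be described implicitly by a nonlinear $\bar\partial$-equation \cite{HN87}. We are not aware of an earlier explicit description of the range for general conductivities in dimension at least three.

The work closest to ours comes from homogenization. Thin, highly conducting fibres can produce nonlocal energies in the limit \cite{MK06,Mo94,BB98}. Camar-Eddine and Seppecher \cite{CES02} proved that in dimension at least three all Dirichlet forms are Mosco limits of scalar conduction energies. This is an approximation theorem, and in general the approximating conductivities do not converge to a conductivity realizing the limit. Questions \textbf{Q1} and \textbf{Q2} ask for a single conductivity and an exact identity.
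\medskip

We obtain such identities by adding networks of wires in a sequence of layers which approach the boundary. As in Nash's construction of $C^1$ isometries \cite{Na54}, we maintain a strict inequality and remove a fixed fraction of the defect at each step. Wires can only add conductance. For the iteration to continue, the kernel of the current DN map must therefore stay below the target \emph{pointwise}, including near the diagonal, where both are singular. Convergence of energies does not give this. Our key step is a one-sided estimate which does (Lemma \ref{layer}).

To state the results, let $B$ be the unit ball of $\R^{n+1}$. All functions are real-valued. We denote by $\mathcal C$ the class of symmetric matrix functions $\gamma\in L^1(B)$ such that $\gamma\geq c\,Id$ for some $c>0$, and we identify scalars with multiples of $Id$. For $\gamma\in\mathcal C$ the minimum in \eqref{DN} is taken over $H^1(B)$. When it is finite, it is attained at a unique $u$, which solves $\nabla\cdot\gamma\nabla u=0$. The energy space for the half-space is the usual one, and is recalled in Section \ref{sec-prel}.

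\begin{theorem}[Extension]\label{thm-ext}
Let $n\geq2$.
\begin{enumerate}[(a)]
\item Let $s\in(0,1)$, and let $A$ be bounded and continuous, with $A_s$ uniformly positive definite. There exist $c>0$ and a scalar $\gamma\in C^\infty(\R^{n+1}_+)$ such that $\gamma\geq c\,t^{1-2s}$ and
$$Q_\gamma(f)=\langle\mathbf C^s_Af,f\rangle\qquad\mbox{for all }f\in H^s(\R^n).$$
\item Let $K$ be a symmetric kernel on $\Sn$, lower semicontinuous off the diagonal, such that
$$K(x,y)\geq c\,|x-y|^{-n-1}\ \mbox{ for some }c>0,\qquad \iint K(x,y)|x-y|^2\,dx\,dy<\infty .$$
There exists a scalar $\gamma\in\mathcal C\cap C^\infty(B)$ such that $Q_\gamma(f)=\cE_K(f)$ for all $f\in H^{1/2}(\Sn)$, where both sides may be infinite.
\end{enumerate}
In both cases, given a compact subset $F$ of the open domain and a positive smooth function $\gamma_*$ on that domain, one can have $\gamma=\gamma_*$ on $F$.
\end{theorem}

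Let $\Lambda_0$ be the DN map of the conductivity $1$ in $B$. Our answer to \textbf{Q2} is the following.

\begin{theorem}[Range of the DN map]\label{thm-range}
Let $n\geq2$. For a linear operator $\Lambda:H^{1/2}(\Sn)\to H^{-1/2}(\Sn)$ the following are equivalent:
\begin{enumerate}[(i)]
\item $\Lambda=\Lambda_\gamma$ for some $\gamma\in\mathcal C$ which equals $Id$ near $\Sn$;
\item $\Lambda=\Lambda_\gamma$ for some scalar $\gamma\in\mathcal C$ which equals $1$ near $\Sn$;
\item $\Lambda-\Lambda_0$ is an integral operator whose kernel $R$ is real-analytic on $\Sn\times\Sn$ and verifies
$$R(x,y)=R(y,x),\qquad\int_{\Sn}R(x,y)\,dy=0,\qquad R(x,y)<\frac{2}{|\Sn|\,|x-y|^{n+1}} .$$
\end{enumerate}
In (ii), given a compact set $F\subset B$ and a positive $\gamma_*\in C^\infty(B)$, one can have $\gamma=\gamma_*$ on $F$ and $\gamma$ smooth off a single sphere.
\end{theorem}

The last inequality in (iii) says that the kernel of $\Lambda$ is negative off the diagonal. Thus, apart from symmetry, conservation of current and analyticity, the maximum principle is the only constraint on boundary measurements. In particular, the range is convex, and every anisotropic conductivity as in (i) has exactly the DN map of an isotropic one.

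For $R=0$ we obtain that any smooth object can be hidden perfectly by a scalar, integrable conductivity which is bounded from below. The exact cloak of \cite{GLU03} is anisotropic and not bounded from below, and its isotropic versions \cite{GKLU08} are approximate. Unlike those cloaks, ours depends on the object.

The conductivities we construct are in general unbounded, and in Theorem \ref{thm-ext}(a) we claim no upper bound at all. Our last result shows that unboundedness is unavoidable in Theorem \ref{thm-ext}(b), and that in the three-dimensional ball the space $L^1$ cannot be replaced by any $L^p$ with $p>1$.

\begin{theorem}\label{thm-sharp}
Let $n\geq2$ and $m\in\mathbb N$. There exists a symmetric, non-negative $k\in C^m(\Sn\times\Sn)$ with the following property. If $K=\frac{2}{|\Sn|}|x-y|^{-n-1}+k$, then $Q_\gamma\neq\cE_K$ for every $\gamma\in\mathcal C\cap L^p(B)$ with $p>n/2$.
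\end{theorem}

We do not know whether the conductivity in Theorem \ref{thm-range}(ii) can always be taken bounded. The characterization problem for uniformly elliptic conductivities thus remains open.

\subsection{Organization of the article}
Section \ref{sec-prel} fixes the notation. In Section \ref{sec-kernel} we study how the kernel of a DN map responds to an interior perturbation, and Section \ref{sec-step} contains the inductive step. Theorems \ref{thm-ext} and \ref{thm-range} are proved in Sections \ref{sec-ext} and \ref{sec-range}. Section \ref{sec-sharp} treats the case of higher integrability.

\section{Preliminaries}\label{sec-prel}

\subsection{The two geometries}
We treat the half-space and the ball together. In both cases $X=\partial\Omega$, and we write points of $\Omega$ as $z=(x,t)$, where $x\in X$ and $t$ is the distance to $X$. We fix a background conductivity $\gamma_0$, a weight $w$, an energy space $\cH$ and its trace space $\cT$.
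\begin{enumerate}
\item[(H)] $\Omega=\R^{n+1}_+$, $s\in(0,1)$, $\gamma_0=t^{1-2s}$ and $w(x)=(1+|x|)^{-n-2s}$. The space $\cH$ is the completion of $C^\infty_c(\overline\Omega)$ in the norm $(\int\gamma_0|\nabla u|^2)^{1/2}$, and $\cT=\dot H^s(\R^n)\subset L^{2n/(n-2s)}(\R^n)$.
\item[(B)] $\Omega=B$, $z=(1-t)x$, $s=1/2$, $\gamma_0=1$, $w=1$, $\cH=H^1(B)$ and $\cT=H^{1/2}(\Sn)$.
\end{enumerate}
We let $\cH_0\subset\cH$ consist of the functions with zero trace. We write $E_\gamma(u)=\int\gamma\nabla u\cdot\nabla u$, and abbreviate $E_{\gamma_0},Q_{\gamma_0}$ to $E_0,Q_0$. A quadratic form and its symmetric bilinear form are denoted by the same letter. The minimum in \eqref{DN} is always taken over $\cH$.

Set $\|f\|_w:=\int_X|f|w$ and $(w\otimes w)(x,y):=w(x)w(y)$. By H\"older's inequality, $\cT\subset L^2(w\,dx)\subset L^1(w\,dx)$. Integrating $\partial_tu$ gives
\begin{equation}\label{trace}
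\|u(\cdot,t)-u|_X\|^2_{L^2(X)}\leq Ct^{2s}E_0(u),\qquad u\in\cH,\quad 0<t<1/2 .
\end{equation}

\subsection{The Poisson kernel}
The minimizer of $E_0$ with trace $f$ is $Pf(x,t)=\int_XP_t(x,y)f(y)\,dy$, where in the two cases
$$P_t(x,y)=\frac{p_{n,s}\,t^{2s}}{(|x-y|^2+t^2)^{(n+2s)/2}},\qquad P_t(x,y)=\frac{1-(1-t)^2}{|\Sn|\,|(1-t)x-y|^{n+1}} .$$
It is $E_0$-orthogonal to $\cH_0$. By \cite{CS07} in case (H), and by Douglas' classical formula in case (B),
$$Q_0=\cE_{K_0},\qquad K_0(x,y):=\kappa\,|x-y|^{-n-2s},$$
where $\kappa>0$, and $\kappa=2/|\Sn|$ in case (B). Observe that $w\otimes w\leq CK_0$.

The kernels $P_t$ are symmetric, have integral $1$ and form an approximate identity. In case (H) we also have $P_t(x,y)\leq Ct^{2s}w(y)$ for $x$ in a compact set and $|y|$ large. Consequently, for every compact $Y\subset X$ and every $k\in C_c(X\times X)$,
\begin{gather}
\int_YP_t(x,y)\,dx\leq C_Y\,w(y)\qquad\mbox{for }0<t<1/2,\label{P1}\\
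\iint k(x,x')P_t(x,y)P_{t'}(x',y')\,dx\,dx'=k(y,y')+o(1)\,w(y)w(y')\label{P2}
\end{gather}
as $t,t'\to0$, uniformly in $y,y'$.

\subsection{Spherical harmonics}\label{sub-sph}
Let $\pi_\ell$ be the projection onto the spherical harmonics of degree $\ell$, so that $\Lambda_0=\sum_\ell\ell\,\pi_\ell$. A kernel $R$ is real-analytic on $\Sn\times\Sn$ if and only if $\|\pi_\ell R\pi_m\|_{L^2\to L^2}\leq C\vartheta^{\ell+m}$ for some $\vartheta<1$. This is the usual description of analytic functions by their eigenfunction expansions \cite{Se69}.

\section{Interior perturbations and their kernels}\label{sec-kernel}

Let $F\subset\Omega$ be compact. A \emph{perturbation carried by $F$} is a bounded non-negative quadratic form $N$ on $\cH$ which vanishes on the functions that are constant near $F$. We set
$$Q_N(f):=\min\{E_0(u)+N(u):u|_X=f\}.$$
It is important that the constants in the next lemma do not depend on the size of $N$.

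\begin{lemma}\label{kernel}
Let $N$ be a perturbation carried by $F$. There is a constant $C_F$, independent of $N$, such that the following hold.
\begin{enumerate}[(a)]
\item There is a continuous symmetric kernel $R_N$ with $|R_N|\leq C_F\,w\otimes w$ such that
$$Q_N(f,g)=Q_0(f,g)+\iint R_N(x,y)f(x)g(y)\,dx\,dy .$$
Moreover, $Q_N(f)=\frac12\iint K_N(x,y)(f(x)-f(y))^2\,dx\,dy$ with $K_N:=K_0-R_N$.
\item The minimizer $u$ with trace $f$ verifies $E_0(u-Pf)\leq C_F\|f\|_w^2$.
\item For every $\eps>0$ there are a finite set $\cF\subset\cT$ and $\delta>0$ such that, for any two perturbations $N,N'$ carried by $F$,
$$|Q_N-Q_{N'}|\leq\delta\mbox{ on }\cF\qquad\Longrightarrow\qquad|K_N-K_{N'}|\leq\eps\,w\otimes w .$$
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a smooth connected open set $O$ with $F\subset O\Subset\Omega$, and $\chi\in C^\infty_c(O)$ equal to $1$ near $F$. Let $c$ be the mean of $Pf$ on $O$. The competitor $Pf-\chi(Pf-c)$ is constant near $F$. Orthogonality and the Poincar\'e inequality thus give
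\begin{equation}\label{universal}
0\leq Q_N(f)-Q_0(f)\leq E_0(\chi(Pf-c))\leq C_F\|\nabla Pf\|^2_{L^2(O)} .
\end{equation}
Let $\mathcal Y$ be the closure of $\{\nabla Pf:f\in\cT\}$ in $L^2(O)$. By \eqref{universal} there is a symmetric operator $T_N$ on $\mathcal Y$, of norm at most $C_F$, such that $Q_N(f,g)-Q_0(f,g)=\langle T_N\nabla Pf,\nabla Pg\rangle$.

Let $p_y$ be the gradient of $(x,t)\mapsto P_t(x,y)$, restricted to $O$. The map $y\mapsto p_y\in\mathcal Y$ is continuous, and
$$\|p_y\|_{C^1(\overline O)}\leq Cw(y),\qquad\nabla Pf=\int_Xf(y)p_y\,dy,\qquad\int_Xp_y\,dy=0 .$$
Hence $R_N(x,y):=\langle T_Np_x,p_y\rangle$ has the stated properties. Since $\int R_N(x,y)\,dy=0$, we also have $\iint R_Nf(x)f(y)=-\frac12\iint R_N(f(x)-f(y))^2$. This proves (a).

Part (b) follows from $E_0(u-Pf)=E_0(u)-Q_0(f)\leq Q_N(f)-Q_0(f)$ and (a).

For (c), the set $\{p_y/w(y):y\in X\}$ is precompact in $\mathcal Y$. Given $\eps'>0$, it thus has a finite $\eps'$-net of the form $\{\nabla Pf_i\}$. Let $\cF=\{f_i\pm f_j\}$. By polarization and the uniform bound for $T_N,T_{N'}$, we get $|R_N-R_{N'}|\leq(\delta+C\eps')\,w\otimes w$.
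\end{proof}

We call a conductivity \emph{elementary} if it has the form $\gamma=\gamma_0+\sigma$ with $0\leq\sigma\in C^\infty_c(\Omega)$. Lemma \ref{kernel} applies to $N=E_\sigma$, and we denote the resulting kernel by $K_\gamma$. It is non-negative. In fact, $E_\gamma(|u|)=E_\gamma(u)$ implies $Q_\gamma(|f|)\leq Q_\gamma(f)$. If $f,g\geq0$ have disjoint supports, then $Q_\gamma(f+g)\leq Q_\gamma(f-g)$, and so $\iint K_\gamma(x,y)f(x)g(y)=-Q_\gamma(f,g)\geq0$.

\begin{lemma}\label{monotone}
If elementary conductivities $\gamma_j$ increase to $\gamma$, then $Q_{\gamma_j}(f)$ increases to $Q_\gamma(f)\in[0,\infty]$ for every $f\in\cT$.
\end{lemma}

\begin{proof}
Clearly $q:=\sup_jQ_{\gamma_j}(f)\leq Q_\gamma(f)$. If $q<\infty$, the minimizers $u_j$ are bounded in $\cH$. A subsequence converges weakly to some $u$ with trace $f$. For each $i$ we have $E_{\gamma_i}(u)\leq\liminf_jE_{\gamma_i}(u_j)\leq q$, and monotone convergence gives $E_\gamma(u)\leq q$.
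\end{proof}

\section{Adding a nonlocal interaction}\label{sec-step}

Throughout this section we fix an elementary conductivity $\gamma$ and a symmetric kernel $0\leq k\in C^\infty_c(X\times X)$. Our goal is to modify $\gamma$ so as to add nearly $\cE_k$ to $Q_\gamma$, while $K_\gamma$ grows by hardly more than $k$ at every point.

\subsection{A nonlocal layer}
Let $Y=X$ in case (B). In case (H), let $Y$ be a closed ball such that $\supp k\subset Y\times Y$. Fix $0\leq\varrho\in C^\infty_c((1,2))$ with integral $1$. For $0<\tau<1/4$ define
$$dm_\tau(z):=1_Y(x)\,\tau^{-1}\varrho(t/\tau)\,dx\,dt,\qquad N_\tau(u):=\frac12\iint k(x,x')(u(z)-u(z'))^2\,dm_\tau(z)\,dm_\tau(z').$$
Let $Q^\tau(f)$ be the minimum of $E_\gamma+N_\tau$ among functions with trace $f$, and let $K^\tau$ be its kernel, given by Lemma \ref{kernel}.

\begin{lemma}\label{layer}
As $\tau\to0$ we have:
\begin{enumerate}[(a)]
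\item $Q^\tau(f)\to Q_\gamma(f)+\cE_k(f)$ for every $f\in\cT$;
\item $K^\tau\leq K_\gamma+k+o(1)\,w\otimes w$, uniformly off the diagonal of $X\times X$.
\end{enumerate}
\end{lemma}

\begin{proof}
The constants in this proof may depend on $\gamma$ and $k$, but not on $\tau$.

(a) The seminorm $N_\tau^{1/2}$ is bounded by $C\|\cdot\|_{L^2(m_\tau)}$. On the function $(x,t)\mapsto f(x)$ it equals $\cE_k(f)^{1/2}$. By \eqref{trace}, every $u\in\cH$ with trace $f$ therefore verifies
$$|N_\tau(u)^{1/2}-\cE_k(f)^{1/2}|\leq C\tau^sE_0(u)^{1/2}.$$
Applied to the minimizer of $E_\gamma$, this gives the upper bound, and it shows that the minimizers of $E_\gamma+N_\tau$ have bounded energy. Applied to the latter, it gives the lower bound.

(b) Write $|\cdot|_1$ for the norm of $L^1(m_\tau)$, and let
$$M(v,\phi):=\iint k(x,x')\,v(z)\phi(z')\,dm_\tau(z)\,dm_\tau(z'),\qquad\mbox{so that}\quad|M(v,\phi)|\leq C|v|_1|\phi|_1 .$$
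Expanding the product in $N_\tau(v,\phi)$, we see that
\begin{equation}\label{sign}
-N_\tau(v,\phi)\leq M(v,\phi)\qquad\mbox{whenever }v,\phi\geq0 .
\end{equation}
Moreover, \eqref{trace} and $\gamma\geq\gamma_0$ give
\begin{equation}\label{hardy}
|\phi|_1^2\leq C\tau^{2s}E_0(\phi)\leq C\tau^{2s}E_\gamma(\phi)\qquad\mbox{for }\phi\in\cH_0 .
\end{equation}

Take $0\leq f,g\in C^\infty_c(X)$. Let $u_f,u_g$ be the minimizers of $E_\gamma$ with these traces, and let $v$ be the minimizer of $E_\gamma+N_\tau$ with trace $f$. All three are non-negative, because minimizers are unique and taking absolute values does not increase either energy. The Euler--Lagrange equations for $v$ and $u_g$ give
$$Q^\tau(f,g)=E_\gamma(v,u_g)+N_\tau(v,u_g)=Q_\gamma(f,g)+N_\tau(v,u_g).$$
By Lemma \ref{kernel}(a) and \eqref{sign}, it follows that
\begin{equation}\label{onesided}
\iint(K^\tau-K_\gamma)(x,y)f(x)g(y)\,dx\,dy=-N_\tau(v,u_g)\leq M(v,u_g).
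\end{equation}

We now bound $v$ from above. The function $\phi:=(v-u_f)_+$ belongs to $\cH_0$, and $0\leq v\leq u_f+\phi$. Using the equations and \eqref{sign} again,
$$E_\gamma(\phi)=E_\gamma(v-u_f,\phi)=-N_\tau(v,\phi)\leq M(v,\phi)\leq C(|u_f|_1+|\phi|_1)|\phi|_1 .$$
Together with \eqref{hardy}, this yields $|\phi|_1\leq C\tau^{2s}|u_f|_1$ for small $\tau$.

By \eqref{P1} we have $|Pf|_1\leq C\|f\|_w$. By \eqref{hardy} and Lemma \ref{kernel}(b), applied to $\gamma$, we have $|u_f-Pf|_1\leq C\tau^s\|f\|_w$. The same estimates hold for $g$. Therefore
\begin{align*}
M(v,u_g)\leq M(u_f+\phi,u_g)&\leq M(Pf,Pg)+C\tau^s\|f\|_w\|g\|_w\\
&\leq\iint k(x,y)f(x)g(y)\,dx\,dy+o(1)\|f\|_w\|g\|_w ,
\end{align*}
where the last step is \eqref{P2}, and $o(1)$ does not depend on $f,g$. Since $K^\tau-K_\gamma$ is continuous and $f,g\geq0$ are arbitrary, \eqref{onesided} gives the claim.
\end{proof}

\subsection{Replacing the layer by wires}
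The next lemma is a version of the approximation theorem of \cite{CES02}. We give a direct proof, because we need to control the sign, the support and the mass of the added conductivity. This is where the dimension $d:=n+1\geq3$ is essential.

\begin{lemma}\label{wires}
Fix $\tau\in(0,1/4)$. There is a compact set $F_\tau\subset\{\tau<t<2\tau\}$ with the following property. For every finite $\cF\subset\cT$ and every $\delta>0$, there exists $0\leq\sigma\in C^\infty_c(\Omega)$, supported in $F_\tau$, such that $|Q_{\gamma+\sigma}-Q^\tau|\leq\delta$ on $\cF$ and
$$\int_\Omega\sigma\leq C_n\iint k(x,x')|z-z'|^2\,dm_\tau(z)\,dm_\tau(z')+\delta .$$
\end{lemma}

\begin{proof}
Let $I\subset(1,2)$ be a compact interval containing $\supp\varrho$, and let $S:=\{x\in Y,\ t\in\tau I\}$. We can write
$$N_\tau(u)=\frac12\iint\mu(z,z')(u(z)-u(z'))^2\,dz\,dz',$$
where $\mu\geq0$ is smooth, symmetric and supported in $S\times S$. The set $S$ is either convex or a spherical shell. Thus any $z,z'\in S$ can be joined in $S$ by a curve of length at most $C|z-z'|$, with $C$ absolute. Fix a bounded open neighbourhood $D$ of $S$ whose closure $F_\tau$ lies in $\{\tau<t<2\tau\}$.

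\emph{Step 1: the network.} Let $h>0$ be small and $r:=h^{1+1/d}$. The \emph{nodes} are the points of $h\mathbb Z^d\cap S$. To each unordered pair of distinct nodes $a,b$ we assign the conductance $c_{ab}:=h^{2d}\mu(a,b)$. We also assign to it a smooth embedded arc $\Gamma_{ab}:[0,\ell_{ab}]\to D$ from $a$ to $b$, parametrized by arclength, so that:
\begin{itemize}
\item $\ell_{ab}\leq C|a-b|$, with $C$ absolute;
\item $\Gamma_{ab}$ meets each of $\overline B(a,3r)$ and $\overline B(b,3r)$ in a radius, and it misses $\overline B(c,3r)$ for every other node $c$;
\item different arcs meet only at common endpoints.
\end{itemize}
To find such arcs, start from short curves in $S$. Make them radial in the two end balls of radius $4r$, and reroute them along the boundaries of the other balls of radius $4r$. The rerouting multiplies lengths by at most $\pi/2$. Then smooth the curves and put them in general position, which removes all crossings because $d\geq3$.

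Fix $0\leq\varphi\in C^\infty_c(B(0,1))$ with integral $1$, and let $\varphi_\rho:=\rho^{-d}\varphi(\cdot/\rho)$. For $0<\eps<r$ define
\begin{gather*}
\omega_{ab}(z):=\int_\eps^r\big(\varphi_\rho(z-a)+\varphi_\rho(z-b)\big)\,d\rho+\int_0^{\ell_{ab}}\varphi_\eps(z-\Gamma_{ab}(\lambda))\,d\lambda,\\
\sigma:=\sum_{\{a,b\}}c_{ab}(\ell_{ab}+2r)\,\omega_{ab}.
\end{gather*}
For small $h$ we have $0\leq\sigma\in C^\infty_c(D)$. Since $\int\omega_{ab}\leq\ell_{ab}+2r$, it holds that $\int\sigma\leq C\sum c_{ab}|a-b|^2$. This is a Riemann sum for $\frac C2\iint\mu|z-z'|^2$, so the mass bound holds for small $h$.

\emph{Step 2: the lower bound.} For $u\in\cH$ let $u_a:=\int\varphi_r(z-a)u(z)\,dz$. We pass from $u_a$ to $u_b$ by shrinking the mollifier from radius $r$ to radius $\eps$, moving it along $\Gamma_{ab}$, and enlarging it again. Differentiating along this path gives $|u_a-u_b|\leq\int\omega_{ab}|\nabla u|$. By the Cauchy--Schwarz inequality,
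$$\int\sigma|\nabla u|^2\geq\sum_{\{a,b\}}c_{ab}(u_a-u_b)^2 .$$
On the cube $D_a$ of side $h$ centred at $a$, the Poincar\'e inequality gives
$$\|u-u_a\|^2_{L^2(D_a)}\leq C(h/r)^dh^2\|\nabla u\|^2_{L^2(D_a)}=Ch\|\nabla u\|^2_{L^2(D_a)} .$$
Since $\mu$ is smooth, it follows that
$$\Big|\sum_{\{a,b\}}c_{ab}(u_a-u_b)^2-N_\tau(u)\Big|\leq Ch^{1/2}\|u\|^2_{H^1(D)} .$$
Now let $u$ be the minimizer of $E_{\gamma+\sigma}$ with trace $f$. By Lemma \ref{kernel}(b), it is bounded in $H^1(D)$ independently of $h$ and $\eps$. Hence
\begin{equation}\label{lower}
Q_{\gamma+\sigma}(f)\geq Q^\tau(f)-C_fh^{1/2}.
\end{equation}

\emph{Step 3: the upper bound.} Let $v$ be the minimizer for $Q^\tau(f)$. It solves
$$\nabla\cdot\gamma\nabla v(z)=\int\mu(z,z')(v(z)-v(z'))\,dz',$$
and so it is smooth in $\Omega$. Take $\chi\in C^\infty_c(B(0,4))$ equal to $1$ on $B(0,3)$, and let
$$v_h(z):=v(z)-\sum_a\chi\Big(\frac{z-a}r\Big)(v(z)-v(a)).$$
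Then $v_h=v(a)$ on $B(a,3r)$. The gradient of $v_h-v$ is uniformly bounded, and it is supported in a set of measure $O(h^{-d}r^d)=O(h)$. Thus $E_\gamma(v_h)\to E_\gamma(v)$ as $h\to0$.

Keep $h$ fixed for the moment. The shortened arcs $\Gamma'_{ab}:=\Gamma_{ab}([r,\ell_{ab}-r])$ are pairwise disjoint, so they have thin, pairwise disjoint neighbourhoods $U_{ab}\subset D$. For $z\in U_{ab}$, let $\lambda(z)$ be the parameter of the nearest point of $\Gamma_{ab}$. The function $\lambda$ is smooth, and $|\nabla\lambda|=1$ on the arc.

Let $G_{ab}$ be the continuous function which equals $v(a)$ on $[0,3r]$, equals $v(b)$ on $[\ell_{ab}-3r,\ell_{ab}]$, and is affine in between. Set $g_{ab}:=G_{ab}\circ\lambda$. If $U_{ab}$ is thin enough, then $g_{ab}=v_h$ on $U_{ab}\cap B(c,2r)$ for every node $c$.

Since $d\geq3$, a smooth arc has zero $H^1$ capacity. There are therefore $\eta_{ab}\in C^\infty_c(U_{ab})$, equal to $1$ near $\Gamma'_{ab}$, with arbitrarily small $H^1$ norm. We choose them so that
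$$u:=v_h+\sum_{\{a,b\}}\eta_{ab}(g_{ab}-v_h)$$
verifies $E_\gamma(u)\leq E_\gamma(v_h)+h$. This function has trace $f$ and does not depend on $\eps$. It is constant on each ball $B(a,2r)$, and it equals $g_{ab}$ near $\Gamma'_{ab}$. On the support of $\omega_{ab}$ we thus have, as $\eps\to0$,
$$|\nabla u|\leq(1+o(1))\frac{|v(a)-v(b)|}{\ell_{ab}-6r}.$$
Consequently
$$\limsup_{\eps\to0}Q_{\gamma+\sigma}(f)\leq E_\gamma(v_h)+h+\sum_{\{a,b\}}c_{ab}\Big(\frac{\ell_{ab}+2r}{\ell_{ab}-6r}\Big)^2(v(a)-v(b))^2 .$$
Since $\ell_{ab}\geq h$ and $r/h\to0$, the right-hand side tends to $E_\gamma(v)+N_\tau(v)=Q^\tau(f)$ as $h\to0$. In view of \eqref{lower}, it remains to choose first $h$ and then $\eps$ small enough for the finitely many $f\in\cF$.
\end{proof}

\subsection{The inductive step}

\begin{proposition}\label{step}
Let $\cF\subset\cT$ be finite and $\delta>0$. For every sufficiently small $\tau$ there exists $0\leq\sigma\in C^\infty_c(\{\tau<t<2\tau\})$ such that
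$$K_{\gamma+\sigma}\leq K_\gamma+k+\delta\,w\otimes w,\qquad Q_{\gamma+\sigma}\geq Q_\gamma+\cE_k-\delta\quad\mbox{on }\cF,$$
and $\int\sigma\leq C_n\iint k(x,y)|x-y|^2\,dx\,dy+\delta$.
\end{proposition}

\begin{proof}
For small $\tau$, Lemma \ref{layer} gives the first two inequalities for $K^\tau$ and $Q^\tau$, with $\delta/2$ in place of $\delta$. Fix such a $\tau$. The perturbations defining $Q^\tau$ and $Q_{\gamma+\sigma}$ are all carried by one compact set. By Lemma \ref{kernel}(c), we can therefore apply Lemma \ref{wires} with a larger finite set and a smaller tolerance, so as to obtain both $|Q_{\gamma+\sigma}-Q^\tau|\leq\delta/2$ on $\cF$ and $|K_{\gamma+\sigma}-K^\tau|\leq\frac\delta2\,w\otimes w$. The mass bound follows from $|z-z'|^2\leq2|x-x'|^2+2\tau^2$ on the support of $m_\tau\otimes m_\tau$.
\end{proof}

\section{Proof of the extension theorem}\label{sec-ext}

\begin{proof}[Proof of Theorem \ref{thm-ext}]
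For part (a) we work in case (H), with $K=K_A$ as in \eqref{KA}. For part (b) we work in case (B). In both cases $K$ is lower semicontinuous off the diagonal and $K\geq cK_0$ for some $c>0$.

Let $\cF$ consist of the coordinate functions in case (B), and of $e^{-|x|^2},x_1e^{-|x|^2},\dots,x_ne^{-|x|^2}$ in case (H). Then
$$\theta(x,y):=\sum_{f\in\cF}(f(x)-f(y))^2$$
is positive off the diagonal, and $\iint K\theta<\infty$. In case (B) we have $\theta=|x-y|^2$.

\emph{Initialization.} Take $0\leq\chi\in C^\infty_c(\Omega)$ equal to $1$ on $F$. For large $L$, the conductivity
$$\gamma_1:=\gamma_0+\chi\,(L\gamma_*-\gamma_0)$$
is elementary and equals $L\gamma_*$ on $F$. By Lemma \ref{kernel}(a), $K_{\gamma_1}+w\otimes w\leq CK_0$ with $C$ independent of $L$. Hence $K_{\gamma_1}+w\otimes w\leq LK$ if $L$ is large. It suffices to realize $LK$ without changing $\gamma_1$ on $F$, and then to divide the conductivity by $L$. From now on we write $K$ for $LK$.

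\emph{Iteration.} We construct elementary conductivities $\gamma_1\leq\gamma_2\leq\dots$ whose kernels $K_j:=K_{\gamma_j}$ verify
\begin{equation}\label{strict}
K-K_j\geq\eta_j\,w\otimes w,\qquad\eta_j:=8^{1-j}.
\end{equation}
We measure the defect by
$$\Delta_j:=\iint(K-K_j)\,\theta=2\sum_{f\in\cF}\big(\cE_K(f)-Q_{\gamma_j}(f)\big)\in(0,\infty).$$
Suppose that $\gamma_j$ has been found. Off the diagonal, $K-K_j$ is positive and lower semicontinuous. It is therefore an increasing limit of non-negative smooth functions with compact support. We can thus choose a symmetric $k\in C^\infty_c(X\times X)$ with
$$0\leq k\leq\tfrac34(K-K_j),\qquad\iint k\,\theta\geq\tfrac23\Delta_j .$$
Apply Proposition \ref{step} to $\gamma_j$ and $k$, with
$$\delta=\min\Big\{\frac{\eta_j}8,\frac{\Delta_j}{12\,\#\cF}\Big\}.$$
We take $\tau=\tau_j$ so small that the layer $\{t\leq2\tau_j\}$ misses $F$ and, if $j>1$, $\tau_j<\tau_{j-1}/2$. Let $\sigma_j$ be the resulting function, and set $\gamma_{j+1}:=\gamma_j+\sigma_j$. Then
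\begin{gather*}
K-K_{j+1}\geq\tfrac14(K-K_j)-\tfrac{\eta_j}8\,w\otimes w\geq\tfrac{\eta_j}8\,w\otimes w,\\
\Delta_{j+1}\leq\Delta_j-\iint k\,\theta+2\delta\,\#\cF\leq\tfrac12\Delta_j .
\end{gather*}
In particular \eqref{strict} holds for $j+1$. In case (B) we also have $\int\sigma_j\leq C\Delta_j$.

\emph{The limit.} The sum $\gamma:=\gamma_1+\sum_j\sigma_j$ is locally finite in $\Omega$. Hence $\gamma$ is smooth, $\gamma\geq\gamma_0$, and $\gamma=\gamma_1$ on $F$. Since $\sum_j\Delta_j<\infty$, in case (B) we have $\gamma\in L^1(B)$. For the same reason, in both cases $K_j\to K$ almost everywhere.

Let $f\in\cT$. Since $0\leq K_j\leq K$, Fatou's lemma gives $\cE_{K_j}(f)\to\cE_K(f)$. By Lemmas \ref{monotone} and \ref{kernel}(a), we conclude that
$$Q_\gamma(f)=\lim_jQ_{\gamma_j}(f)=\lim_j\cE_{K_j}(f)=\cE_K(f).\qedhere$$
\end{proof}

\begin{remark}\label{lip}
\normalfont
For unbounded conductivities, minimizing over Lipschitz functions may give a larger value than minimizing over $H^1(B)$. In case (B) we can exclude such a gap, so that our results do not depend on this choice.

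Let $f\in C^\infty(\Sn)$ and $\tilde f(z):=|z|f(z/|z|)$. The minimizer $u_j$ of $E_{\gamma_j}$ verifies $\|u_j\|_{C^1(\overline B)}\leq C_j\|f\|_{C^2}$ by elliptic regularity. Take a smooth $\psi$ with $\psi=0$ on $(-\infty,2]$ and $\psi=1$ on $[3,\infty)$, and let
$$v_j:=\tilde f+\psi(t/\tau_j)(u_j-\tilde f).$$
This function is Lipschitz, with a bound independent of $\tau_j$. It equals $u_j$ for $t\geq3\tau_j$, and $\tilde f$ on the support of $\gamma-\gamma_j$. Hence
$$E_\gamma(v_j)\leq Q_{\gamma_j}(f)+C'_j\tau_j\|f\|^2_{C^2}+\|\nabla\tilde f\|_{L^\infty}^2\int(\gamma-\gamma_j),$$
where $C'_j$ depends only on $\gamma_j$. If in the construction we also require $C'_j\tau_j\leq2^{-j}$, then $E_\gamma(v_j)\to Q_\gamma(f)$.
\end{remark}

\section{Proof of the characterization}\label{sec-range}

We now work in case (B) and prove Theorem \ref{thm-range}. The implication from (ii) to (i) is trivial.

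\subsection{Necessity}

\begin{proof}[Proof that (i) implies (iii)]
Suppose that $\gamma=Id$ in the shell $\Sigma:=\{r<|z|<1\}$. Let $Q^{\rm N}(f)$ be the minimum of $\int_\Sigma|\nabla u|^2$ with $u=f$ on $\Sn$. Let $Q^{\rm D}(f)$ be the same minimum under the further condition $u=0$ on $\{|z|=r\}$. Restricting to $\Sigma$ and extending by zero, we see that
$$Q^{\rm N}\leq Q_\gamma\leq Q^{\rm D}.$$
These two forms are diagonal in spherical harmonics. With $q_\ell:=r^{2\ell+n-1}$, their eigenvalues are respectively
$$\frac{\ell(1-q_\ell)}{1+\frac{\ell}{\ell+n-1}q_\ell}\qquad\mbox{and}\qquad\frac{\ell+(\ell+n-1)q_\ell}{1-q_\ell},$$
and both are $\ell+O((\ell+1)r^{2\ell})$. For $r<\vartheta<1$ we deduce that
$$|Q_\gamma(f)-Q_0(f)|\leq C\sum_\ell\vartheta^{2\ell}\|\pi_\ell f\|^2_{L^2}.$$
By polarization and Section \ref{sub-sph}, $\Lambda_\gamma-\Lambda_0$ has a real-analytic kernel $R$. It is symmetric, and $\int R(x,y)\,dy=0$ because both DN maps annihilate constants.

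Let $0\leq f\in C^\infty(\Sn)$, and let $u$ and $u^{\rm D}$ be the minimizers for $Q_\gamma(f)$ and $Q^{\rm D}(f)$. Since $E_\gamma(|u|)=E_\gamma(u)$, we have $u\geq0$. Both functions are harmonic in $\Sigma$, so the maximum principle gives $u\geq u^{\rm D}$ there. They agree on $\Sn$, and thus $\Lambda_\gamma f=\partial_\nu u\leq\partial_\nu u^{\rm D}$, where $\nu$ is the outer normal.

Let $P^\Sigma$ be the Poisson kernel of $\Sigma$. Letting $f$ concentrate at $y$, we obtain for $x\neq y$
$$R(x,y)-K_0(x,y)\leq\partial_{\nu_x}P^\Sigma(x,y).$$
The function $P^\Sigma(\cdot,y)$ is positive and harmonic in $\Sigma$, and it vanishes on $\Sn$ near $x$. By Hopf's lemma the right-hand side is negative.
\end{proof}

\subsection{Sufficiency}
We remove a thin homogeneous shell from the data, and realize what remains by means of Theorem \ref{thm-ext}(b). Analyticity makes the removal possible, and the strict inequality in (iii) survives it.

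\begin{proof}[Proof that (iii) implies (ii)]
\emph{Step 1: the shell.} For $0<r<1$ define the operators
$$\Pi_r:=\sum_\ell r^\ell\pi_\ell,\qquad S_r:=\sum_\ell\frac{1-r^{2\ell+n-1}}{r^{n-1}(2\ell+n-1)}\,\pi_\ell .$$
Observe that $\|S_r\|_{L^2\to L^2}\leq r^{1-n}(1-r)$.

For $f,g\in H^{1/2}(\Sn)$, let $W(f,g)$ be the Dirichlet energy of the harmonic function $u$ in $\{r<|z|<1\}$ with $u(x)=f(x)$ and $u(rx)=g(x)$ for $x\in\Sn$. Extend $u$ harmonically to $\{|z|<r\}$, which adds the energy $r^{n-1}Q_0(g)$. Then $u-Pf$ vanishes on $\Sn$, and its trace on the inner sphere is $g-\Pi_rf$. Orthogonality and separation of variables give
\begin{equation}\label{shell}
W(f,g)+r^{n-1}Q_0(g)=Q_0(f)+\big\langle S_r^{-1}(g-\Pi_rf),\,g-\Pi_rf\big\rangle .
\end{equation}

\emph{Step 2: the data on the inner sphere.} By Section \ref{sub-sph}, for $r$ close to $1$ the operator $T_r:=\Pi_r^{-1}R\,\Pi_r^{-1}$ has a smooth symmetric kernel, which converges uniformly to $R$ as $r\to1$. Moreover $T_r1=0$. Since $\|S_r\|\to0$, for $r$ close to $1$ we can define
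$$V_r:=T_r(1-S_rT_r)^{-1}=T_r+T_rS_r(1-T_rS_r)^{-1}T_r .$$
The second expression shows that $V_r$ has a smooth symmetric kernel, that $V_r1=0$, and that $V_r\to R$ uniformly on $\Sn\times\Sn$.

The quotient $R/K_0$ extends continuously to $\Sn\times\Sn$, and by (iii) its maximum is less than $1$. As $K_0$ is bounded from below, we can fix $r$ so close to $1$ that $F\subset\{|z|<r\}$ and
$$K:=r^{n-1}K_0-V_r\geq cK_0$$
for some $c>0$. Since $V_r1=0$, we have
\begin{equation}\label{inner}
\cE_K(g)=r^{n-1}Q_0(g)+\langle V_rg,g\rangle .
\end{equation}

\emph{Step 3: gluing.} By Theorem \ref{thm-ext}(b) there is a scalar $\tilde\gamma\in\mathcal C\cap C^\infty(B)$ such that $Q_{\tilde\gamma}=r^{1-n}\cE_K$ and $\tilde\gamma(z/r)=\gamma_*(z)$ for $z\in F$. Let
$$\gamma(z):=\tilde\gamma(z/r)\quad\mbox{for }|z|<r,\qquad\gamma(z):=1\quad\mbox{for }|z|\geq r .$$
By scaling, the least energy in $\{|z|<r\}$ of a function with trace $g$ is $\cE_K(g)$. Using \eqref{shell} and \eqref{inner}, we get
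\begin{align*}
Q_\gamma(f)&=\min_g\big\{W(f,g)+\cE_K(g)\big\}\\
&=Q_0(f)+\min_g\big\{\langle S_r^{-1}(g-\Pi_rf),g-\Pi_rf\rangle+\langle V_rg,g\rangle\big\}.
\end{align*}
The first line shows that the functional is convex in $g$, so any critical point is a minimizer. The critical point equation is $g-\Pi_rf=-S_rV_rg$. It is solved by $g:=(1-S_rT_r)\Pi_rf$, for which $V_rg=T_r\Pi_rf$. The last minimum thus equals
$$\langle V_rg,\Pi_rf\rangle=\langle T_r\Pi_rf,\Pi_rf\rangle=\langle Rf,f\rangle .$$
By polarization, $\Lambda_\gamma=\Lambda_0+R=\Lambda$.
\end{proof}

The minimizing trace $g$ above is smooth. By Remark \ref{lip}, for smooth $f$ the value $Q_\gamma(f)$ is therefore also the infimum over Lipschitz functions.

\section{The case of higher integrability}\label{sec-sharp}

We show that higher integrability limits the number of independent signals which can cross the body. The idea of iterating Caccioppoli's inequality for this purpose is taken from \cite{BH03,KRS21}. The optimization of the radial cutoff is due to Bella and Sch\"affner \cite{BS21}.

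Fix $x_0\in\Sn$, and let $U:=\Sn\cap B(x_0,1/4)$ and $U':=\Sn\cap B(-x_0,1/4)$. We say that a kernel $K$ is \emph{compressible} if for every $M$ there is a constant $C_M$ with the following property. For every integer $J\geq1$ there is a subspace of $C^\infty_c(U')$, of codimension at most $J$, whose elements $f$ verify
$$\Big|\iint K(x,y)g(x)f(y)\,dx\,dy\Big|\leq C_MJ^{-M}\|f\|_{C^1}\|g\|_{C^1}\qquad\mbox{for all }g\in C^\infty_c(U).$$
The difference of two compressible kernels is compressible.

\begin{lemma}\label{compress}
If $\gamma\in\mathcal C\cap L^p(B)$ with $p>n/2$, and $Q_\gamma=\cE_K$, then $K$ is compressible.
\end{lemma}

\begin{proof}
We may assume $p<\infty$. Let $u$ be the minimizer with trace $f\in C^\infty_c(U')$. It is bounded, by truncation. Extend $u$ and $\gamma$ by zero outside $B$, so that $u\in H^1(B(x_0,1))$. For $1/2\leq\rho\leq1$ set
$$[u]_\rho^2:=\int_{B(x_0,\rho)}\gamma\nabla u\cdot\nabla u .$$
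Since $u$ vanishes outside $B$ and $\gamma\geq c\,Id$ in $B$, the Poincar\'e inequality gives $\|u\|_{H^1(B(x_0,\rho))}\leq C[u]_\rho$. Since $\gamma\in L^1$, comparison with a Lipschitz extension of $f$ gives $[u]_1\leq C\|f\|_{C^1}$.

Fix $1/2\leq\rho<\rho'\leq1$. Write $\Sigma_\lambda:=\partial B(x_0,\lambda)$ and $b(\lambda):=\int_{\Sigma_\lambda}|\gamma|u^2$. Let $\eta$ be a Lipschitz function of $\lambda=|z-x_0|$ which equals $1$ for $\lambda\leq\rho$ and $0$ for $\lambda\geq\rho'$. Testing the equation with $\eta^2u$ gives $[u]_\rho^2\leq4\int_\rho^{\rho'}b\,(\eta')^2\,d\lambda$. Choose $\eta'$ proportional to $(b+\eps)^{-1}$, apply H\"older's inequality and let $\eps\to0$. We obtain
$$[u]_\rho\leq2(\rho'-\rho)^{-3/2}\int_\rho^{\rho'}b(\lambda)^{1/2}\,d\lambda .$$
Let $\beta:=n/(2p)<1$. H\"older's inequality and the Gagliardo--Nirenberg inequality on the $n$-dimensional sphere $\Sigma_\lambda$ give
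$$b(\lambda)^{1/2}\leq\|\gamma\|^{1/2}_{L^p(\Sigma_\lambda)}\|u\|_{L^{2p/(p-1)}(\Sigma_\lambda)}\leq C\|\gamma\|^{1/2}_{L^p(\Sigma_\lambda)}\|u\|^{1-\beta}_{L^2(\Sigma_\lambda)}\|u\|^\beta_{H^1(\Sigma_\lambda)} .$$
Integrating in $\lambda$, we find
$$[u]_\rho\leq C\|u\|^{1-\beta}_{L^2(B(x_0,\rho'))}\|u\|^\beta_{H^1(B(x_0,\rho'))}.$$

Now require $u$ to be orthogonal to the first $J$ Neumann eigenfunctions of $B(x_0,\rho')$. This imposes $J$ linear conditions on $f$. By Weyl's law, it implies $\|u\|_{L^2}\leq CJ^{-1/(n+1)}\|u\|_{H^1}$ on that ball. Hence
$$[u]_\rho\leq CJ^{-\alpha}[u]_{\rho'},\qquad\alpha:=\frac{1-\beta}{n+1}>0 .$$
We apply this to $L$ consecutive pairs of equally spaced radii between $1/2$ and $1$. On a subspace of codimension at most $LJ$ we get $[u]_{1/2}\leq C_LJ^{-L\alpha}\|f\|_{C^1}$.

Finally, every $g\in C^\infty_c(U)$ has an extension supported in $B(x_0,1/2)$ with Lipschitz constant at most $C\|g\|_{C^1}$. As $f$ and $g$ have disjoint supports,
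$$\Big|\iint K(x,y)g(x)f(y)\,dx\,dy\Big|=|Q_\gamma(f,g)|\leq C[u]_{1/2}\|g\|_{C^1}.$$
Since $L$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sharp}]
Choose pairwise disjoint caps of radius comparable to $i^{-2}$, $i\geq1$, in each of $U$ and $U'$. Let $g_i\in C^\infty_c(U)$ and $f_i\in C^\infty_c(U')$ be non-negative bump functions of height $1$ adapted to these caps. Their $C^j$ norms are at most $C_ji^{2j}$, and their squared $L^2$ norms are at least $c\,i^{-2n}$. The kernel
$$k(x,y):=\sum_{i\geq1}i^{-2m-2}\big(g_i(x)f_i(y)+f_i(x)g_i(y)\big)$$
is symmetric, non-negative and of class $C^m$.

A subspace of codimension at most $J$ contains a function $f=\sum_{i\leq J+1}c_if_i$ with $\max_i|c_i|=1$. Let the maximum be attained at $i_0$, and take $g=g_{i_0}$. Then
$$\Big|\iint k(x,y)g(x)f(y)\,dx\,dy\Big|\geq c\,J^{-2m-2-4n},\qquad\|f\|_{C^1}\|g\|_{C^1}\leq CJ^4 .$$
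Thus $k$ is not compressible. The kernel $K_0$ is compressible, by Lemma \ref{compress} with $\gamma=1$. Hence $K_0+k$ is not compressible, and the same lemma gives the result.
\end{proof}

\end{document}
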